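\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{corD}{Corollary D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remarkk}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\newcommand{\SU}{\mathrm{SU}}
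\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathfrak M}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em,itemsep=3pt}

\title[Base points of the determinant system]{Base points of the determinant linear system: rank five and degree $\pm1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth complex projective curve of genus at least two. We prove that the determinant linear system on the moduli space of semistable bundles of rank $r$ and trivial determinant has base points whenever $r\geq5$, and that $5$ is the least rank for which this holds on every curve. The earlier bounds for a general curve grow with the genus. In the opposite direction, we prove that the system is base point free in every rank if the degree is $\pm1$ modulo the rank. Both results come from studying how the image of a general bundle in a fixed bundle moves. This adapts an argument of Mousavand and Paquette for modules over finite-dimensional algebras.
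\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

In this paper $X$ is a smooth projective curve of genus $g\geq2$ over $\CC$, with canonical bundle $\omega$. We write $U_X(r,d)$ for the moduli space of semistable bundles of rank $r\geq2$ and degree $d$. We write $\SU_X(r,d)$ for the subvariety on which the determinant is fixed, and $\SU_X(r)$ if that determinant is trivial. Put $h=\gcd(r,d)$. The Picard group of $\SU_X(r,d)$ is generated by an ample line bundle $\LL$, the \emph{determinant bundle} \cite{DN}.

Let $F$ be a bundle of rank $kr/h$ and degree $k(r(g-1)-d)/h$, so that $\chi(E\otimes F)=0$ for $E\in\SU_X(r,d)$. There is a section of $\LL^k$ that vanishes exactly on
\[
\Theta_F=\{E\mid H^0(E\otimes F)\neq0\}.
\]
By strange duality these sections span $H^0(\LL^k)$; see \cite{BNR} for $k=1$ and $d=0$, and \cite{MO} in general. Thus
\begin{equation}\label{eq:criterion}
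E\text{ is a base point of }|\LL^k|\iff H^0(E\otimes F)\neq0\text{ for every such }F.
\end{equation}
The condition on the right is preserved when $E$ is twisted by a line bundle of degree $0$. It is also preserved when a semistable summand of the same slope is added to $E$, with $F$ of the same rank and degree as before.

\begin{definition}
\begin{enumerate}
\item A semistable bundle $E$ of degree $0$ \emph{has no theta divisor} if $H^0(E\otimes L)\neq0$ for all $L\in\Pic^{g-1}(X)$.
\item We denote by $r(X)$ the least rank of such a bundle.
\end{enumerate}
\end{definition}

So $|\LL|$ has base points on $\SU_X(r)$ exactly when $r\geq r(X)$. Raynaud \cite{Ra} found the first base points. He also proved that $r(X)\geq3$ for every curve and that $r(X)\geq4$ for a general one. Beauville's survey \cite{Be1} asked for further examples and for the size of the base locus. The constructions of Popa \cite{Po1}, Schneider \cite{Sc} and Arcara \cite{Ar} led to the bound
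\[
r(X)\leq\min\Bigl\{2^g,\ \tfrac{(g+1)(g+2)}2\Bigr\}.
\]
Examples of rank $4$ are known on hyperelliptic curves; see \cite{Be2}, and \cite{Pa} for genus two. For a general curve we know of no earlier bound independent of $g$. Our first theorem gives the best such bound.

\begin{thmA}
Every curve of genus $g\geq2$ satisfies $r(X)\leq5$. A very general curve of genus $3$ or $4$ satisfies $r(X)=5$. Consequently, $|\LL|$ has base points on $\SU_X(r)$ for every curve $X$ if and only if $r\geq5$.
\end{thmA}

The bundle of rank $5$ is explicit. The lower bound comes from Theorem \ref{thm:four}, which holds in every genus: if the Jacobian has Picard number one, a base point of rank $4$ forces some line bundle of degree $g-2$ to have $2^{g-2}$ effective translates by points of order at most two.

\medskip

In other degrees, base points were constructed in large rank in \cite{CGT}. On the positive side, Popa \cite{Po2} and Popa--Roth \cite{PR} proved that $|\LL^k|$ is free for $k$ beyond a bound that is at most quadratic in $r$. For $d\equiv\pm1\pmod r$, the bound of \cite{Po2} is $k\geq r-1$. For $r=2$ and $d$ odd, $\LL$ itself is very ample \cite{BV}. The survey \cite[\S7.5]{Po3} leaves open what the sharp bound should be in nonzero degree. We determine it for $d\equiv\pm1$.

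\begin{thmB}
If $kd\equiv\pm1\pmod r$ with $k\geq1$, then $|\LL^k|$ is base point free on $\SU_X(r,d)$. In particular, $|\LL|$ is base point free on $\SU_X(r,\pm1)$ for every rank $r$ and every curve $X$.
\end{thmB}

For $r\in\{2,3,4,6\}$, the last assertion covers all degrees prime to $r$. Theorem A also shows that the base locus in degree $0$ is large.

\begin{corC}
For $r\geq6$, the base locus of $|\LL|$ on $\SU_X(r)$ has dimension at least $(r-5)^2(g-1)+1$.
\end{corC}

Theorem B extends the freeness of $|2\Theta|$ on the Jacobian to higher rank.

\begin{corD}
Let $d\equiv\pm1\pmod r$, and let $\Theta_F$ be a theta divisor on $U_X(r,d)$ with $\rk F=r$. Then $|k\Theta_F|$ is base point free for all $k\geq2$.
\end{corD}

\begin{remarkk}
Example \ref{ex:skew} shows that $|\LL|$ has base points whenever $r\nmid d$ and $h\geq3$, except possibly when $g=r/h=2$. Apart from that exception, this paper leaves two groups of cases undecided. The first is $r\mid d$ with $r\in\{3,4\}$; in particular, we do not determine whether $r(X)$ is $4$ or $5$ for a general curve of genus $g\geq5$. The second is $r\nmid d$ with $h\leq2$ and $d\not\equiv\pm1\pmod r$.
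\end{remarkk}

The method comes from \cite{MP}. Mousavand and Paquette show that a fixed module cannot be a quotient of the cokernel of a general presentation and at the same time map nontrivially to its Auslander--Reiten translate. Hence the images that witness non-rigidity have to move. Lemma \ref{lem:incidence} is the counterpart for bundles: if $E\otimes F$ has more sections than any fixed subbundle of $E$ accounts for, then the image of $F^*$ in $E$ moves with $F$. This lemma is a form of the classical Petri argument, and a close relative for quivers is in \cite{CB}. What we add is a measure of how much such a motion costs. It costs too much in rank at most $4$ on the curves of Theorem A, and in degree $\pm1$ on every curve. In rank $5$ we exhibit images that do move.

Some auxiliary ideas are also borrowed. Lemma \ref{lem:weight} is the obstruction to Poincar\'e bundles from \cite{DN}. Divisibility of generic ranks has been used to bound blow-ups of matrix spaces in \cite{IQS,DM}; see also \cite{Iw}. Lemma \ref{lem:local} is reminiscent of the general linear position of Gabor frames \cite{Ma}. The first step of Theorem \ref{thm:four} follows an argument for secant varieties \cite{Ad}.

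\section{Preparatory results}

Let $\MM$ be the stack of semistable bundles of rank $\rho$ and degree $e$ on $X$. It is smooth, irreducible and of finite type. A property holds for \emph{general} $F$ if it holds on a dense open substack. We shrink that substack freely, so that kernels, images and direct images are vector bundles compatible with base change.

Fix a bundle $E$, and put $V=H^0(E\otimes F)$. The \emph{image} $S=S(F)$ of $F^*$ in $E$ is the saturation of the image of $V\otimes F^*\to E$. Thus $V=H^0(S\otimes F)$. For general $x\in X$, the fibre $S_x$ is the smallest subspace of $E_x$ with $v(x)\in S_x\otimes F_x$ for all $v\in V$. After choosing a local coordinate at $y\in X$, we regard the polar part of a section of $E\otimes F(y)$ as an element of $E_y\otimes F_y$.

\begin{lemma}\label{lem:incidence}
Let $F\in\MM$ and $y\in X$ be general.
\begin{enumerate}
\item Every element of $S_y\otimes F_y$ is the polar part of a section of $E\otimes F(y)$.
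\item Every section of $E^*\otimes F^*\otimes\omega$ vanishes on $S\otimes F$.
\item If $S(F)$ does not depend on $F$, then $H^1(S\otimes F)=0$, and so $h^0(E\otimes F)=\chi(S\otimes F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\xi\in\End(F_y)$, let $F_\xi\subset F(y)[\epsilon]$ consist of the local sections $f+\epsilon f'$ such that $f$ is regular and $f'$ has polar part $\xi f(y)$. This is a deformation of $F$ over $\CC[\epsilon]/(\epsilon^2)$, and it is trivial away from $y$. Since $h^0(E\otimes F)$ is constant near $F$ and $\MM$ is reduced, each $v\in V$ extends to a section $v+\epsilon v_\xi$ of $E\otimes F_\xi$. So $(1\otimes\xi)v(y)$ is the polar part of $v_\xi$. These elements span $S_y\otimes F_y$, which proves (i).

By the residue theorem, the value at $y$ of a section of $E^*\otimes F^*\otimes\omega$ annihilates all polar parts. As $y$ is general, (ii) follows. For (iii), apply (ii) to the fixed bundle $S$ in place of $E$, and use Serre duality.
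\end{proof}

We next give a numerical condition that prevents the image from moving. Put $n=\gcd(\rho,e)$, and let $T$ be a smooth irreducible variety; below, $T$ is $X$ or $X\times X$. A vector bundle on an open substack of $\MM\times T$ has \emph{weight} $w$ if the scalar automorphism $\lambda$ of $F$ acts on its fibres by $\lambda^w$. For example, the bundles with fibres $V$ and $F_x$ have weight $1$, and those with fibres $E_x$ and $S_x$ have weight $0$.

\begin{lemma}\label{lem:weight}
On a dense open substack of $\MM\times T$, the weight of a line bundle is divisible by $n$. So is the rank of a vector bundle of weight $\pm1$.
\end{lemma}

\begin{proof}
The stack $\MM\times T$ is smooth and irreducible, so the line bundle extends to all of it with the same weight. Take a point at which $F=F_1^{\oplus n}$. There $\GL_n$ acts on the fibre through a power of the determinant, so the weight is a multiple of $n$. The second assertion follows by taking determinants.
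\end{proof}

\begin{lemma}\label{lem:local}
Let $\mathcal P$ and $\mathcal P'$ be vector bundles on a dense open substack of $\MM\times T$, both of weight $1$ or both of weight $-1$. Let $\mathcal T\subset\mathcal Hom(\mathcal P,\mathcal P')$ be a subbundle of rank $t\leq n$. Then, over a general point and for a general vector $u$ of $\mathcal P$, the map $\mathcal T\to\mathcal P'$, $\tau\mapsto\tau(u)$, is injective.
\end{lemma}

\begin{proof}
Suppose that the kernel $K_u$ has dimension $c\geq1$ for general $u$ over a general point. The line $\bigwedge^cK_u$ is the kernel of the contraction $\bigwedge^c\mathcal T\to\bigwedge^{c-1}\mathcal T\otimes\mathcal P'$ defined by $u$. Hence the homogeneous polynomial maps of degree $j$ that send a general $u$ into $\bigwedge^cK_u$ form the kernel of a bundle map
\[
\textstyle\Sym^j\mathcal P^*\otimes\bigwedge^c\mathcal T\longrightarrow\Sym^{j+1}\mathcal P^*\otimes\bigwedge^{c-1}\mathcal T\otimes\mathcal P'.
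\]
Over a given point, all these polynomial maps are multiples of one whose coordinates have no common factor. Let $\varepsilon$ be its degree over a general point. Cramer's rule gives such a map by minors of size $t-c$, so $\varepsilon\leq t-c<n$.

For $j=\varepsilon$, the kernel above is a line bundle of weight $\pm\varepsilon$ on a dense open substack. By Lemma \ref{lem:weight}, $\varepsilon=0$. So $K_u$ is independent of $u$, and its elements are zero as maps $\mathcal P\to\mathcal P'$. This contradicts $c\geq1$.
\end{proof}

\begin{proposition}\label{prop:rigid}
If $\rk S(F)<n$ for general $F$, then $H^1(S(F)\otimes F)=0$ for general $F$.
\end{proposition}

\begin{proof}
Put $s=\rk S$ and $Q=E/S$. We may assume $s>0$. Let $(F,x,y)\in\MM\times X\times X$ be general. For $z\in S_y\otimes F_y$, Lemma \ref{lem:incidence} provides a section of $E\otimes F(y)$ with polar part $z$. Let $\Gamma(z)$ be the image in $Q_x\otimes F_x$ of its value at $x$. Two choices of section differ by an element of $H^0(S\otimes F)$, so we obtain a well-defined map
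\[
\Gamma\colon S_y\otimes F_y\longrightarrow Q_x\otimes F_x .
\]
Up to a twist by the tangent line at $y$, which has weight $0$, this is a bundle map on a dense open substack. We claim that $\Gamma=0$.

The spaces $S(F)_x$ form a subbundle of the trivial bundle with fibre $E_x$. Along the deformation $F_\xi$ of Lemma \ref{lem:incidence}, the space $S_x$ therefore deforms to the graph of a linear map $\epsilon\phi_\xi$, with $\phi_\xi\colon S_x\to Q_x$. The value $v(x)+\epsilon v_\xi(x)$ lies in the tensor product of this graph with $F_x$. Thus
\begin{equation}\label{eq:motion}
\Gamma\bigl((1\otimes\xi)v(y)\bigr)=(\phi_\xi\otimes1)v(x)\qquad(v\in V,\ \xi\in\End(F_y)).
\end{equation}

Evaluation at $y$ embeds $S_y^*$ in $\Hom(V,F_y)$. By Lemma \ref{lem:local}, there is $v\in V$ for which $v(y)\colon S_y^*\to F_y$ is injective. For this $v$, the elements $(1\otimes\xi)v(y)$ exhaust $S_y\otimes F_y$. By \eqref{eq:motion}, the image of $\Gamma$ lies in $Q_x\otimes R$, where $R$ is the image of $v(x)\colon S_x^*\to F_x$. So the map $S_y\otimes F_y\otimes Q_x^*\to F_x$ induced by $\Gamma$ has rank at most $s<n$. Its image is a bundle of weight $1$, so it is zero by Lemma \ref{lem:weight}. This proves the claim.

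Now fix $F$ and $y$ general, and let $x$ vary. The claim shows that the sections given by Lemma \ref{lem:incidence}(i) are sections of $S\otimes F(y)$. By the residue theorem, every section of $S^*\otimes F^*\otimes\omega$ vanishes at the general point $y$. Hence $H^1(S\otimes F)=0$.
\end{proof}

The last lemma will give the semistability of our example of rank $5$. Indices are taken in $\ZZ/5$. Let $y_1,\dots,y_5$ be distinct points, and let $J_1,\dots,J_5$ be line bundles of degree $1$. A \emph{cyclic bundle} on $(J_i)$ is a subsheaf of $\bigoplus J_i$ defined by five conditions
\[
a_i\sigma_i(y_i)+b_i\sigma_{i+1}(y_i)=0,
\]
where $a_i$ and $b_i$ are nonzero linear forms on the fibres. It has rank $5$ and degree $0$. A local computation at each $y_i$ shows that its dual is a cyclic bundle on $\bigl(J_i^{-1}(y_{i-1}+y_i)\bigr)$.

\begin{lemma}\label{lem:cyclic}
If the $J_i$ are pairwise non-isomorphic, a cyclic bundle $E$ on $(J_i)$ has no subbundle of positive degree and rank at most $2$.
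\end{lemma}

\begin{proof}
Let $N$ be such a subbundle, and let $L\in\Pic^{g-1}(X)$ be general. The space $H^0(J_i\otimes L)$ is spanned by one section, which vanishes at none of the points $y_j$. The five conditions then force all components of a nonzero section of $E\otimes L$ to be nonzero. Since $\chi(N\otimes L)>0$, the bundle $N\otimes L$ has a nonzero section. Hence all five projections $N\to J_i$ are nonzero.

If $\rk N=1$, then $N\cong J_i$ for all $i$, which is false. So $\rk N=2$, and the kernel of $N\to J_i$ has degree at most $0$. It follows that $\deg N=1$ and that each $N\to J_i$ is surjective. For $i\neq j$ the two kernels differ, because $J_i\not\cong J_j$. So $N\to J_i\oplus J_j$ is injective, and its cokernel has length one, supported at a point $p_{ij}$. Thus $J_i\otimes J_j\cong(\det N)(p_{ij})$, and
\[
J_1\otimes J_2^{-1}\cong\OO(p_{1l}-p_{2l})\qquad(l=3,4,5).
\]
The points $p_{13},p_{14},p_{15}$ are distinct, as $J_3,J_4,J_5$ are pairwise non-isomorphic.

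However, a nontrivial line bundle $\OO(p-q)$ has at most one other expression $\OO(p'-q')$. Indeed, $p+q'$ and $p'+q$ are then distinct linearly equivalent divisors. So $X$ is hyperelliptic and $p'$ is the conjugate of $q$. This contradiction proves the lemma.
\end{proof}

\section{Proofs of the main results and consequences}

We start with the restriction on base points of small rank. Put $P=\Pic^{g-1}(X)$, and let $\Theta\subset P$ be the theta divisor.

\begin{theorem}\label{thm:four}
Assume that the N\'eron--Severi group of $P$ is $\ZZ\Theta$. Let $E$ be a semistable bundle of degree $0$ and rank $r\leq4$ with no theta divisor. Then $r=4$. Moreover, there is $M\in\Pic^{g-2}(X)$ such that $M\otimes\eta$ is effective for at least $2^{g-2}$ line bundles $\eta$ with $\eta^2\cong\OO$.
\end{theorem}

\begin{proof}
By Serre duality, $E^*$ has no theta divisor either.

\emph{Step 1: $h^0(E\otimes L)=1$ for general $L\in P$.} For a general line bundle $L$ of degree $j$, put $\varphi_j=h^0(E\otimes L)$ and $s_j=\rk S(L)$. Evaluation at a general point gives $s_j=\varphi_j-\varphi_{j-1}$. Since $S(L)\subset S(L(x))$, we have $s_j\leq s_{j+1}$.

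Suppose that $j\leq g-1$ and $s_j>0$. Then $S(L)$ is not constant. Otherwise Lemma \ref{lem:incidence}(iii) would give $\chi(S\otimes L)>0$, against the semistability of $E$. If $s_j=s_{j+1}$, then $S(L)=S(L(x-y))$ for general $L$, $x$ and $y$. Repeating this $g$ times joins any two general points of $\Pic^j(X)$, so $S(L)$ would be constant. Hence $s_j<s_{j+1}$.

Put $s=s_{g-1}\geq1$, and let $s'\geq1$ be the same number for $E^*$. Riemann--Roch and Serre duality give $s_g=r-s'$. So $s+s'<r\leq4$. After replacing $E$ by $E^*$ if necessary, we have $s=1$. Then $s_{g-2}=0$, so $\varphi_{g-2}=0$ and $\varphi_{g-1}=1$.

\emph{Step 2: $r=4$.} Let $\mathcal U$ be a Poincar\'e bundle on $X\times P$ whose restrictions $\mathcal U_x$ to $\{x\}\times P$ are algebraically trivial. Let $p$ be the projection to $P$. The sheaves
\[
\mathcal V=p_*(E\otimes\mathcal U),\qquad\mathcal W=p_*(E^*\otimes\omega\otimes\mathcal U^{-1})
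\]
are reflexive of rank one, hence line bundles. Write their classes as $-\varepsilon\Theta$ and $-\varepsilon'\Theta$. The complex $Rp_*(E\otimes\mathcal U)$ has first Chern class $-r\Theta$. By relative duality, $\mathcal W$ is the dual of $R^1p_*(E\otimes\mathcal U)$. The torsion of the latter sheaf contributes an effective class, so $\varepsilon+\varepsilon'\leq r$.

Put $A_x=\mathcal V^{-1}\otimes\mathcal U_x$ and $A'_x=\mathcal W^{-1}\otimes\mathcal U_x^{-1}$. Evaluation at $x$ gives linear maps
\[
v\colon E_x^*\to H^0(P,A_x),\qquad w\colon E_x\to H^0(P,A'_x).
\]
The first one defines the rational map $L\mapsto S(L)_x$ from $P$ to the space of lines in $E_x$. By Step 1, this map is not constant for general $x$. So $h^0(A_x)\geq2$, and therefore $\varepsilon\geq2$. In the same way $\varepsilon'\geq2$. Hence $r=4$ and $\varepsilon=\varepsilon'=2$.

\emph{Step 3: $v$ is injective for general $x$.} Otherwise the line bundles $S(L)$ lie in a fixed subbundle $N\subset E$ of rank at most $3$. Then $H^0(N\otimes L)\neq0$ for all $L\in P$, and $N$ has no subsheaf of positive degree.

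If $\deg N<0$, the largest subsheaf $N_0\subset N$ of degree $0$ is a proper subbundle, possibly zero. Enlarge $N$ by an elementary transformation along a vector outside $N_0$. The new bundle still has no subsheaf of positive degree. Indeed, such a subsheaf would meet $N$ in degree $0$, so it would lie in the saturation of $N_0$, which is still $N_0$. Repeating this, we embed $N$ in a semistable bundle of degree $0$ and rank at most $3$. That bundle has no theta divisor, which contradicts Step 2.

\emph{Step 4: a relation between theta functions.} Let $x$ be general. Choose dual bases $(e_i)$ of $E_x$ and $(e_i^*)$ of $E_x^*$, and put
\[
\beta=\sum_{i=1}^4v(e_i^*)\otimes w(e_i)\in H^0(A_x)\otimes H^0(A'_x).
\]
This tensor has rank at most $4$. It is nonzero, because $v$ is injective and $w\neq0$. By Lemma \ref{lem:incidence}(ii), its image under multiplication of sections is zero.

Identify $P$ with the Jacobian. Then $A_x$ and $A'_x$ are translates of $\OO(2\Theta)$ by points $a$ and $a'$. Their sections have bases $\Theta_\alpha(z+a)$ and $\Theta_\alpha(z+a')$, where the $\Theta_\alpha$, $\alpha\in(\ZZ/2)^g$, are the theta functions of second order. For $\kappa=(\mu,\nu)\in(\ZZ/2)^{2g}$, the addition formula \cite[Chapter IV]{Ig} reads
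\[
\sum_\alpha(-1)^{\alpha\cdot\nu}\,\Theta_\alpha(u)\,\Theta_{\alpha+\mu}(u')=\pm\,\theta[\kappa](u+u')\,\theta[\kappa](u-u').
\]
Let $\sigma_\kappa$ be the coefficient matrix of the left side. These $4^g$ signed permutation matrices form an orthogonal basis of the space of $2^g\times2^g$ matrices. Write $\beta=\sum b_\kappa\sigma_\kappa$. Then
\[
\sum_\kappa\pm\, b_\kappa\,\theta[\kappa](a-a')\,\theta[\kappa](2z+a+a')=0\quad\text{for all }z.
\]
The functions $\theta[\kappa](2z+a+a')$ are linearly independent. So $\theta[\kappa](a-a')=0$ whenever $b_\kappa\neq0$.

Let $m$ be the number of nonzero $b_\kappa$. Comparing the Hilbert--Schmidt norm of $\beta$ with its operator norm gives
\[
2^g\sum|b_\kappa|^2=\|\beta\|_{\mathrm{HS}}^2\leq4\,\|\beta\|_{\mathrm{op}}^2\leq4\Bigl(\sum|b_\kappa|\Bigr)^2\leq4m\sum|b_\kappa|^2 .
\]
Hence $m\geq2^{g-2}$.

Finally, $A_x\otimes(A'_x)^{-1}$ is the product of $\mathcal U_x^2$ with a line bundle independent of $x$. So, up to sign and up to a point of order two, $a-a'$ is the Abel--Jacobi image of $x$ plus a constant. Hence there is $M\in\Pic^{g-2}(X)$ such that, for general $x$, at least $2^{g-2}$ of the line bundles $M(x)\otimes\eta$ are effective. If $M\otimes\eta$ is not effective, then $M(x)\otimes\eta$ is effective for only finitely many $x$. The theorem follows.
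\end{proof}

\begin{proof}[Proof of Theorem A]
Choose distinct points $y_1,\dots,y_5$, no two of which are conjugate if $X$ is hyperelliptic. Let $B$ be a line bundle of degree $2$. Define $E\subset B^{\oplus5}$ by the ten conditions
\begin{equation}\label{eq:pentagon}
\sigma_{i+3}(y_i)=0,\qquad\sigma_i(y_i)+\sigma_{i+1}(y_i)=0\qquad(i\in\ZZ/5).
\end{equation}
Then $E$ is a cyclic bundle on $\bigl(B(-y_{i+2})\bigr)$, and $E^*$ is a cyclic bundle on $\bigl(B^{-1}(y_{i-1}+y_i+y_{i+2})\bigr)$. By the choice of the points, the five line bundles in each list are pairwise non-isomorphic.

Suppose that $N\subset E$ is a subbundle of positive degree. Then $(E/N)^*\subset E^*$ also has positive degree, and one of these two subbundles has rank at most $2$. This contradicts Lemma \ref{lem:cyclic}. So $E$ is semistable of degree $0$.

Let $L\in P$ be general, so that $H=H^0(B\otimes L)$ has dimension $2$. Let $t_i\in H^*$ be evaluation at $y_i$, for some trivialization of the fibre. Fix an isomorphism $\bigwedge^2H^*\cong\CC$, and put $[i,j]=t_i\wedge t_j$. Let $f_j\in H$ be the section with $t_i(f_j)=[j+2,i]$ for all $i$. It is nonzero and spans the kernel of $t_{j+2}$. The first five conditions in \eqref{eq:pentagon} say that $\sigma_j=\lambda_jf_j$ for some scalars $\lambda_j$. The other five become
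\[
[i+2,i]\,\lambda_i+[i+3,i]\,\lambda_{i+1}=0\qquad(i\in\ZZ/5).
\]
The determinant of this system is $\prod_i[i+2,i]+\prod_i[i+3,i]$. Replacing $i$ by $i+2$ in the second product turns it into
\[
\prod_i[i,i+2]=(-1)^5\prod_i[i+2,i].
\]
So the determinant vanishes, and $H^0(E\otimes L)\neq0$. By semicontinuity this holds for every $L\in P$. Hence $r(X)\leq5$.

Now let $X$ be very general of genus $3$ or $4$. It is not hyperelliptic, and the N\'eron--Severi group of $P$ is $\ZZ\Theta$. Suppose that $r(X)\leq4$. Theorem \ref{thm:four} gives $2^{g-2}$ distinct effective divisors $D_\eta$ of degree $g-2$ with $2D_\eta\in|M^2|$.

If $g=3$, we get points $p\neq q$ with $2p\sim2q$, which is impossible. Let $g=4$. By Clifford's theorem, $|M^2|$ is a pencil. A base point would lie in every $D_\eta$, and removing it twice would leave a pencil of degree $2$. So $|M^2|$ defines a cover $X\to\mathbb P^1$ of degree $4$, whose ramification divisor has degree $14$. Each of the four fibres $2D_\eta$ contributes at least $2$ to this degree. Thus there are at most $10$ branch points. Such curves depend on at most $7$ parameters, whereas curves of genus $4$ have $9$ moduli. This contradiction gives $r(X)=5$.
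\end{proof}

\begin{remark}
The conditions \eqref{eq:pentagon} define five lines in $\mathbb P^4$, with Pl\"ucker vectors $e_{i+3}\wedge(e_i+e_{i+1})$. These vectors sum to zero, so the lines are associated in the classical sense of C.~Segre. Bundles of rank at least $5$ with reducible and nonreduced theta divisors were constructed earlier in \cite{Hi}.
\end{remark}

\begin{proof}[Proof of Theorem B]
The hypothesis gives $h=1$. Let $E\in\SU_X(r,d)$. By \eqref{eq:criterion}, we must find $F$ of rank $kr$ and degree $k(r(g-1)-d)$ with $H^0(E\otimes F)=0$. Serre duality replaces $(E,F)$ by $(E^*,F^*\otimes\omega)$, so we may assume that $kd\equiv1\pmod r$.

Let $F'$ be general of rank $\rho=kr$ and degree $e=k(r(g-1)-d)+1$. Both numbers are divisible by $r$, so $n=\gcd(\rho,e)\geq r$. For a subbundle $N\subset E$, Riemann--Roch and semistability give
\[
\chi(N\otimes F')=k\,(r\deg N-d\rk N)+\rk N\leq\rk N,
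\]
with equality for $N=E$. In particular, $V=H^0(E\otimes F')$ has dimension at least $r$.

If $S(F')\neq E$, then Proposition \ref{prop:rigid} applies and gives $\dim V=\chi(S(F')\otimes F')<r$, which is false. So $S(F')=E$. By Lemma \ref{lem:incidence}(iii), $\dim V=r$.

Since $S(F')=E$, evaluation at a general point $x$ embeds $E_x^*$ in $\Hom\bigl((F'_x)^*,V^*\bigr)$. The bundles $(F'_x)^*$ and $V^*$ have weight $-1$, and $r\leq n$. By Lemma \ref{lem:local}, a general $f\in(F'_x)^*$ induces an injection $E_x^*\to V^*$. Hence the map
\[
V\longrightarrow E_x,\qquad v\longmapsto(1\otimes f)v(x),
\]
is an isomorphism. Let $F$ be the kernel of the map $F'\to\CC_x$ given by $f$. It has the required rank and degree, and $H^0(E\otimes F)$ is the kernel of this isomorphism.
\end{proof}

\begin{proof}[Proof of Corollary C]
Let $E$ be the bundle \eqref{eq:pentagon}. For each semistable $E'$ of rank $r-5$ and degree $0$, choose a line bundle $\alpha$ of degree $0$ such that $(E\otimes\alpha)\oplus E'$ has trivial determinant. This bundle is a base point. Its Jordan--H\"older factors determine the class of $E'$ up to finitely many choices, and these classes form a variety of dimension $(r-5)^2(g-1)+1$.
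\end{proof}

\begin{proof}[Proof of Corollary D]
Fix $E\in U_X(r,d)$. By Theorem B, the bundles $G$ with the rank and degree of $F$ and with $H^0(E\otimes G)=0$ form a nonempty open family. Their determinants therefore fill a dense open subset of a Picard variety. As $k\geq2$, we can choose such bundles $G_1,\dots,G_k$ with $\bigotimes\det G_i\cong(\det F)^k$. By \cite{DN}, the divisor $\sum\Theta_{G_i}$ belongs to $|k\Theta_F|$, and it does not contain $E$.
\end{proof}

\section{Example}

Theorem B concerns coprime rank and degree. The following example shows that a common factor as small as $3$ already produces base points. It is built from the space of skew-symmetric $3\times3$ matrices, the standard example of a space of singular matrices that shrinks no subspace; see \cite{IQS,DM}.

We use a theorem of Hirschowitz in the following form \cite[\S2]{KS}. If $F_1$ and $F_2$ are general bundles with $\rk F_1>\rk F_2$ and $\chi(F_1^*\otimes F_2)>0$, then $H^1(F_1^*\otimes F_2)=0$ and a general map $F_1\to F_2$ is surjective.

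\begin{example}\label{ex:skew}
Assume that $h\geq3$, that $m=r/h\geq2$, and that $(g,m)\neq(2,2)$. We show that $|\LL|$ has a base point on $\SU_X(r,d)$. By adding summands and twisting, we may assume that $h=3$.

Put $d_0=d/3$, and let $F$ be general of rank $m$ and degree $m(g-1)-d_0$. For a sheaf $N$, write
\[
\delta(N)=\chi(N\otimes F)=m\deg N-d_0\rk N .
\]
Choose integers $b$ and $c$ with $0<b<m$ and $mc-d_0b=1$. Let $J$ be general of rank $b$ and degree $c$, and let $J'$ be general of rank $m-b$ and degree $d_0-c$. Then $\delta(J)=1$ and $\delta(J')=-1$. By the theorem just quoted,
\[
H^1(J\otimes F)=0,\qquad H^0(J'\otimes F)=0,
\]
and there are surjections $F^*\to J$ and $F\otimes\omega^{-1}\to(J')^*$.

By Riemann--Roch, $\dim\Ext^1(J,J')\geq1+b(m-b)(g-1)\geq3$. Choose independent classes $e_1,e_2,e_3$ in this space, and a basis $A_1,A_2,A_3$ of the skew-symmetric $3\times3$ matrices. The class $\sum e_i\otimes A_i$ defines an extension
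\[
0\to J'\otimes\CC^3\to E\to J\otimes\CC^3\to0
\]
of rank $r$ and degree $d$. The spaces $H^0(J\otimes F)$ and $H^1(J'\otimes F)$ are lines. So the connecting map of this sequence, after tensoring with $F$, is a skew-symmetric $3\times3$ matrix. It is singular, and hence $H^0(E\otimes F)\neq0$. By semicontinuity, this holds for all $F$ of the given rank and degree.

It remains to prove that $E$ is semistable, that is, $\delta(N)\leq0$ for every subbundle $N\subset E$. Put $N_1=N\cap(J'\otimes\CC^3)$, and let $N_0$ be the image of $N$ in $J\otimes\CC^3$.

Let $C=(J\otimes\CC^3)/N_0$. Then $H^1(C\otimes F)=0$, so $h^0(C\otimes F)=3-\delta(N_0)$. The surjection $F^*\to J$ embeds $\Hom(J,C)$ in $H^0(C\otimes F)$. Hence the kernel $U_0$ of $\CC^3\to\Hom(J,C)$ satisfies
\[
J\otimes U_0\subset N_0,\qquad\dim U_0\geq\delta(N_0).
\]
Apply the same argument to the quotient $N_1^*$ of $(J')^*\otimes(\CC^3)^*$, with $F^*\otimes\omega$ in place of $F$. It gives a subspace $U_1\subset\CC^3$ with
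\[
N_1\subset J'\otimes U_1,\qquad\dim U_1\leq-\delta(N_1).
\]

The restriction of the extension class to $J\otimes U_0$ comes from $\Ext^1(J\otimes U_0,N_1)$. So it vanishes in $\Ext^1(J,J')\otimes\Hom(U_0,\CC^3/U_1)$. As the $e_i$ are independent, $A_iU_0\subset U_1$ for all $i$. For $u\neq0$, the vectors $A_iu$ span the plane $u^\perp$, and two distinct planes span $\CC^3$. Therefore $\dim U_1\geq\dim U_0$, and
\[
\delta(N)=\delta(N_0)+\delta(N_1)\leq\dim U_0-\dim U_1\leq0 .
\]
Thus $E$ is semistable, and it is a base point by \eqref{eq:criterion}.
\end{example}

\end{document}
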